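\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\title{Exact Exponents of Probabilistic Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The energy-threshold cascade of Marsili and Zhang is solved for an arbitrary
joint law of the energy and volume fractions. We prove that, with probability
one, the number of stable fragments larger than $V$ is of order
$V^{-\alpha}|\ln V|^{-3/2}$. The exponent is explicit, independent of the
input energy and always smaller than one, so the proposed universal limit
$D=d$ does not hold. A single asymptotic formula gives the crossover to high
energies, where the effective exponent can exceed one. Uniform splitting is
solved in closed form and has $\alpha=2\sqrt2-2$.
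\end{abstract}
\maketitle

Shattered solids leave debris on many scales. Counting the pieces whose linear
size exceeds $r$, one commonly finds
\begin{equation}
N\sim r^{-D}\sim V^{-\alpha},\qquad V=r^d,\qquad D=d\alpha ,
\end{equation}
with $D$ between 2 and 3 when $d=3$ \cite{turcotte}. Cascades in which a piece
stops breaking with a prescribed probability give such laws exactly
\cite{coin}. Cascades stopped at a prescribed size are also well understood
\cite{size}, and there are results for rules that depend on shape
\cite{shape}. Marsili and Zhang \cite{MZ} proposed a more physical rule: the
pieces share the energy of their parent, and a piece stops when its energy
density falls below a threshold. From an approximate treatment they concluded
that the effective exponent is at most $1$, and that it tends to $1$ for every
breaking mechanism when the range of sizes or the input energy grows. They
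left open a quantitative theory for general splitting laws, and we know of no
later solution.

In this Letter we give that theory, with proofs. It confirms that the
effective exponent grows with the energy, but it rules out both the universal
limit and the bound $D\le d$. We treat the cascade as a branching random walk
with an absorbing barrier \cite{BLSW}. The closest known result is the strong
law for branching Brownian motion with absorption, stated by Kesten and proved
by Louidor and Saglietti \cite{kesten}, in which a power $-3/2$ also appears.
For a single walk, related estimates are known for a fixed starting point on a
lattice \cite{green}, and for a starting point at a distance proportional to
the time \cite{hoglund}. Here the jumps in energy and volume may be dependent
and of any lattice type, and the estimate is uniform from the first of these
regimes to the second.

An object of energy $E$ and volume $V$ is {\em stable} if $E\le V$. Otherwise
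it is {\em unstable}, and it breaks into $n\ge2$ pieces with energies
$\varepsilon_iE$ and volumes $v_iV$. The fractions are positive, satisfy
$\sum\varepsilon_i=\sum v_i=1$, and are drawn afresh at each breaking from one
joint law. We exclude only the case where $\varepsilon_i=v_i$ almost surely
for all $i$, in which nothing ever becomes stable. The class studied in
\cite{MZ} has $n=2$, with $\varepsilon_1$ uniform and independent of $v_1$,
which has a symmetric law $\varphi$. For initial values $E_0>V_0$ put
\[
x=\ln(E_0/V_0),\qquad t=\ln(V_0/V).
\]
Let $N(x,t)$ be the number of stable fragments of volume at least $V$, and let
$M(x,t)=\av{N(x,t)}$. The conservation laws imply that $N\le e^t$ and that
every level of the cascade contains an unstable fragment.

We begin with $\varphi=1$, which has a closed solution. Use the coordinates
$b=\ln(E_0/E)$ and $t$. One breaking produces increments of $(b,t)$ with mean
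density $2e^{-b-t}$. The mean density of all fragments ever produced is
therefore $2e^{-b-t}U(b,t)$, where
\[
U(b,t)=1+2\int_0^t dt'\int_0^{\min(b,x+t')}db'\,U(b',t').
\]
This Volterra equation has a unique locally bounded solution, which does not
depend on $b$ for $b\ge x+t$. For $b\le x+t$ it amounts to
$\partial_b\partial_tU=2U$, with $U=1$ on the axes and $\partial_bU=0$ on the
line $b=x+t$. One checks term by term that these conditions are met by
\[
U=\sum_{k\ge0}\frac{(2bt)^k}{k!^2}
-\sum_{k\ge1}\frac{2^k(t+x)^{k-1}[\max(b-x,0)]^{k+1}}{(k-1)!\,(k+1)!}.
\]
Integration over the stable region $b\ge x+t$ gives, in terms of modified
Bessel functions,
\begin{equation}
\frac{\partial M}{\partial t}=2e^{-x-2t}\left[I_0\big(\sqrt{8t(t+x)}\big)
-\frac{t}{t+x}\,I_2\big(\sqrt{8t(t+x)}\big)\right].
\label{bessel}
\end{equation}
Since $I_0(z)-I_2(z)=2I_1(z)/z$ and $I_j(z)\simeq e^z/\sqrt{2\pi z}$, at fixed
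$x$ and large $t$ we get
\begin{equation}
\frac{\partial M}{\partial t}\simeq
\frac{x+1/\sqrt2}{\sqrt{\pi\sqrt2}}\;e^{(\sqrt2-1)x}\;
t^{-3/2}\,e^{(2\sqrt2-2)t}.
\label{unif}
\end{equation}
Thus $\alpha=2\sqrt2-2$ at every input energy.

For a general law, fix $\theta_0\le0$ with
$\av{\sum\varepsilon_i^{\theta_0}}<\infty$. The choice $\theta_0=0$ is always
allowed. For $\theta_0\le\theta\le1$ define $A(\theta)$, and then $\alpha$, by
\begin{equation}
\Big\langle\sum_i\varepsilon_i^{\theta}\,v_i^{A(\theta)-\theta}\Big\rangle=1,
\qquad \alpha=\min_{0\le\theta\le1}A(\theta)=A(a).
\label{alpha}
\end{equation}
The function $\langle\sum\varepsilon_i^\theta v_i^\beta\rangle$ is convex in
$(\theta,\beta)$ and decreases strictly to zero in $\beta$. It exceeds one at
$\beta=0$ when $\theta<1$. Hence $A$ is well defined, continuous and convex,
it is analytic in the interior, and $A(\theta)>\theta$ for $\theta<1$.
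Conservation gives $A(0)=A(1)=1$. For $0<\theta<1$ the inequality
$\varepsilon^\theta v^{1-\theta}\le\theta\varepsilon+(1-\theta)v$, which is
strict unless $\varepsilon=v$, gives $A(\theta)<1$. Therefore
\begin{equation}
0<a<\alpha<1
\end{equation}
for {\em every} splitting law. Equation (\ref{moments}) below shows that
$A''>0$.

Take any $\theta_1\in(\theta_0,a)$, and set $\Theta=[\theta_1,a]$ and
$\rho_1=-A'(\theta_1)$. For $0\le\rho\le\rho_1$ define $\theta_\rho\in\Theta$
and $\Psi$ by
\begin{equation}
A'(\theta_\rho)=-\rho,\qquad
\Psi(\rho)=\rho\theta_\rho+A(\theta_\rho)=\min_\theta[\rho\theta+A(\theta)].
\end{equation}
The function $\Psi$ is concave, $\Psi(0)=\alpha$, and the gradient of
$t\Psi(x/t)$ is $(\theta,A(\theta))$ with $\theta=\theta_{x/t}$. Finally, let
$\cG$ be the closed subgroup of the plane generated by the supports of the
vectors $(X_i,Y_i)=(\ln(v_i/\varepsilon_i),-\ln v_i)$. We shall prove three
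statements.

(i) {\em As $t\to\infty$, uniformly in $0<x\le\rho_1t$,}
\begin{equation}
M(x,t)=[1+o(1)]\,K_\theta(x,t)\,h(x)\,t^{-3/2}\,e^{t\Psi(x/t)},
\qquad\theta=\theta_{x/t}.
\label{main}
\end{equation}
{\em The functions $h(x)/(1+x)$ and $K_\theta(x,t)$ lie between positive
constants, and $h(x)/x\to1$ as $x\to\infty$. The amplitude $K_\theta$ is
continuous in $\theta$, uniformly in $(x,t)$, and is invariant under shifts of
$(x,t)$ by $\cG$.} In particular it depends on $\theta$ alone when
$(\varepsilon_1,v_1)$ has a density.

(ii) {\em For fixed $x$, $N(x,t)/M(x,t)$ converges almost surely as
$t\to\infty$. The limit $W_x$ has mean one and is almost surely positive.
Hence, with probability one,}
\begin{equation}
N=[1+o(1)]\,W_xK_a\,h(x)\left(\frac{E_0}{V_0}\right)^{a}
\left(\frac{V_0}{V}\right)^{\alpha}\left(\ln\frac{V_0}{V}\right)^{-3/2}
\qquad(V\to0).
\label{strong}
\end{equation}

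(iii) {\em If $x,t\to\infty$ with $x/t\to\rho<\rho_1$ and $\Psi(\rho)>0$, then
$N/M$ converges in probability to an almost surely positive variable
$W(\rho)$ of mean one.} Here cascades with different $x$ are built from the
same fractions.

The first step is to reduce $M$ to a random walk in the plane, by the usual
exponential change of measure \cite{biggins}. Below, $c,\delta,C$ are positive
constants that may change from line to line and are uniform in
$\theta\in\Theta$. Points of the plane are written $z=(y,s)$, and $*$ denotes
convolution.

Attach fractions to every vertex of the infinite $n$-ary tree. For a vertex
$u$ at level $|u|$, let $(S_u,T_u)$ be the sum of the $(X_i,Y_i)$ along its
line of descent. Its volume is $V_0e^{-T_u}$ and its energy density is
$e^{x-S_u}$. Since energies decrease along the line, $S_u+T_u\ge0$. The vertex
is an unstable fragment exactly when $S<x$ along the whole line.

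Let $\bar P=\av{\sum_i\delta_{(X_i,Y_i)}}$. By (\ref{alpha}),
$P=e^{-\theta y-As}\bar P$ is a probability measure, where $A=A(\theta)$. Let
$Z_k=(S_k,T_k)$ be the walk from the origin with steps $(X,Y)$ of law $P$.
Because $\theta-\theta_0$ and $A-\theta$ are bounded away from zero on
$\Theta$, we have $\langle e^{\delta(|X|+Y)}\rangle\le C$. Differentiating
(\ref{alpha}), and writing $\mu=\av Y$ and $\rho=-A'(\theta)$, we find
\begin{equation}
\av X=\rho\mu,\qquad \mu A''=\av{(X-\rho Y)^2}>0 .
\label{moments}
\end{equation}
The inequality is strict because $Y>0$ while $X$ takes both signs. For the
same reason $\cG$ spans the plane. It is therefore the whole plane, a family
of equidistant lines, or a lattice.

We use four measures, each of the form $\sum_{k\ge0}\Prob(Z_k\in\cdot\,,\,
\text{condition})$:
\[
H:\ \text{no condition};\qquad
G_x:\ \max_{j\le k}S_j<x;\qquad
L:\ S_k=\max_{j\le k}S_j;\qquad
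R:\ S_1,\dots,S_k<0 .
\]
The times counted by $L$ are the {\em ladder epochs}. Let $L_x$ be the
restriction of $L$ to $y<x$. Since $Y>0$, every strip $s_0\le s\le s_0+1$ has
$H$-mass at most $C$. Classifying the stable fragments by their parents gives
\begin{equation}
M(x,t)=e^{\theta x+At}\,Q,\qquad Q=(G_x*f)(x,t),
\label{MQ}
\end{equation}
where $f(y,s)=e^{-\theta y-As}\bar P([y,\infty)\times[0,s])$ for $y>0$,
$s\ge0$, and $f=0$ elsewhere. Now $X_i\ge y$ implies $\varepsilon_i\le e^{-y}$,
so Markov's inequality bounds the last factor of $f$ by $Ce^{\theta_0y}$. Thus
$f\le Ce^{-\delta(y+s)}$.

Next we derive an identity that extracts a factor $1/t$ from $Q$. Cutting a
path at its last maximum gives $H=L*R$ and $G_x=L_x*R$. Let
$\nu=\sum_{k\ge1}P^{*k}/k$, and let $\nu_+$ and $\nu_-$ be its restrictions to
$y\ge0$ and $y<0$. The Spitzer--Baxter formulas state that $L=\exp(\nu_+)$ and
$R=\exp(\nu_-)$, as convolution exponentials \cite{noteWH}. We differentiate
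them, in the spirit of Alili and Doney \cite{AD}. Let a dot denote
multiplication by the coordinate $s$. This operation obeys the Leibniz rule
for $*$, so
\[
\dot L=L*\dot\nu_+,\qquad \dot R=R*\dot\nu_-,\qquad \dot\nu=H*\dot P .
\]
Let $F=R*f$ for $y>0$ and $F=0$ for $y\le0$. At the point $(x,t)$ we have
\[
\dot L_x*R*f=\dot L*F=L_x*\dot\nu_+*F,\qquad
L_x*\dot R*f=L_x*\dot\nu_-*F .
\]
The first chain holds because $F$ and $\dot\nu_+*F$ vanish for $y\le0$. In the
second, $R*f$ is evaluated only at $y>0$. Adding the two, we obtain
\begin{equation}
J:=(\dot G_x*f)(x,t)=(L_x*\Gamma)(x,t),\qquad
\Gamma=H*\Phi,\qquad \Phi=\dot P*F .
\label{J}
\end{equation}
Also $tQ=J+(G_x*\dot f)(x,t)$. Splitting $\dot f$ at $s=\sqrt t$ gives
\begin{equation}
0\le tQ-J\le\sqrt t\,Q+Ce^{-c\sqrt t}.
\label{QJ}
\end{equation}

To evaluate $\Gamma$ we need the renewal theorem in the plane \cite{renewal}.
We prove it in the uniform form required here. Let $\lambda$ be the invariant
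measure on $\cG$ with mean density one in the plane. Let $B$ range over
rectangles with sides parallel to the axes inside a fixed bounded set, and let
$z=(y,t)$ with $t\ge0$. Then
\begin{align}
H(z+B)&\le C(1+t)^{-1/2}, \label{Hbound}\\
\sqrt t\,H(z+B)&=\frac{\lambda(z+B)}{\mu\sqrt{2\pi A''}}+o(1)
\qquad\text{if }t\to\infty,\quad y-\rho t=o(\sqrt t),
\label{Hlimit}
\end{align}
uniformly in $B$ and $\theta$. To see this, put
$\chi(\xi)=\av{e^{i\xi_1X+i\xi_2Y}}$. The set $\cG^\perp$ where $\chi=1$ is a
discrete group independent of $\theta$, and $\chi$ is periodic under it. Near
the origin the implicit function theorem gives $1-\chi=q(\xi)(w-i\xi_2)$, where
$q$ is analytic, $q(0)=\mu$, and
\[
w=A(\theta)-A(\theta-i\xi_1)=-i\rho\xi_1+\tfrac12A''\xi_1^2+O(|\xi_1|^3).
\]
In particular ${\rm Re}\,w\ge c\xi_1^2$, and $1/(1-\chi)$ is locally
integrable. If $\psi$ has a smooth, compactly supported Fourier transform
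$\hat\psi$, then \cite{noteAbel}
\begin{equation}
\int\psi(z'-z)H(dz')=\frac1{(2\pi)^2}\int
\frac{\hat\psi(\xi)\,e^{-i\xi\cdot z}}{1-\chi(\xi)}\,d\xi .
\label{fourier}
\end{equation}
Apply a smooth partition of unity. Away from $\cG^\perp$, integration by parts
in $\xi_2$ gives $O(1/t)$. Near the origin insert
$(w-i\xi_2)^{-1}=\int_0^\infty e^{-(w-i\xi_2)s}ds$. This part of the integral
becomes
\[
\frac1{2\pi}\int d\xi_1\int_0^\infty ds\;e^{-i\xi_1y-ws}\,\psi_1(\xi_1,t-s).
\]
Here $2\pi\psi_1$ is the Fourier transform in $\xi_2$ of the localized
function $\hat\psi/q$. It decays rapidly in its second argument, and
$\int\psi_1(0,s)ds=\hat\psi(0)/\mu$. The range $s<t/2$ contributes $O(1/t)$.
On the rest $|e^{-ws}|\le e^{-c\xi_1^2t}$, which gives $O(t^{-1/2})$ for all
$y$. If $y-\rho t=o(\sqrt t)$, rescaling $\xi_1$ by $\sqrt t$ and using
dominated convergence gives
$t^{-1/2}[\hat\psi(0)/(\mu\sqrt{2\pi A''})+o(1)]$. Each other point
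$\xi\in\cG^\perp$ gives the same expression with
$\hat\psi(\xi)e^{-i\xi\cdot z}$ in place of $\hat\psi(0)$. By Poisson
summation these factors add up to $\int\psi(z'-z)\lambda(dz')$.

A choice of $\psi\ge0$ with $\psi\ge1$ on $B$ proves (\ref{Hbound}). For
(\ref{Hlimit}), a bounded shift lets us assume $z\in\cG$. By (\ref{Hbound})
the measures $\sqrt t\,H(z+\cdot)$ obey a common polynomial growth bound. Our
test functions are dense in the Schwartz space, so these measures, multiplied
by $\mu\sqrt{2\pi A''}$, converge vaguely to $\lambda$. They are carried by
$\cG$. For each of the three types of $\cG$, the convergence is then uniform
over rectangles. This is immediate on a lattice. On the plane, or on each line
of a family, it follows from the continuity of the limiting distribution
function.

We also need a bound for the killed walk at $\theta=a$, where $\av X=0$. For a
unit square $B$ centered at $(y,s)$ with $s\ge0$,
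\begin{equation}
G_x(B)\le C(1+x)(1+|x-y|)(1+s)^{-3/2}.
\label{Gbound}
\end{equation}
We use the standard splitting of the path into three parts. A centered walk of
finite, nonzero variance stays below a level $x\ge0$ for $j$ steps with
probability at most $C(1+x)j^{-1/2}$ \cite{kozlov}. We may assume $s$ large.
Take $j=\lfloor\delta s\rfloor$, with $\delta$ so small that
$\Prob(T_{2j}>s/2)\le e^{-cs}$. Paths with fewer than $2j$ steps contribute at
most $2je^{-cs}$. On a longer path the first $j$ steps stay below $x$, and the
last $j$ steps, reversed and with opposite sign, stay below $|x-y|+1$. These
two events are independent. Given both end parts, the sum over the middle part
is the $H$-mass of a translate of $B$. By (\ref{Hbound}) it is at most
$Cs^{-1/2}$, except on an event of probability at most $e^{-cs}$, where it is
at most $C$. This proves (\ref{Gbound}).

Since $R\le G_1$ and $L(B)\le G_{y+1}(B)$, it follows that
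\begin{equation}
R(B)\le C(1+|y|)(1+s)^{-3/2},\qquad
L_x(\mathbb R\times[s,s+1])\le C(1+x)^2(1+s)^{-3/2}.
\label{RL}
\end{equation}
Changing $a$ to $\theta\in\Theta$ multiplies $R$ by
$e^{(a-\theta)y-(A-\alpha)s}\le1$. The first bound therefore holds on all of
$\Theta$. Consequently $F$ and $\Phi$, which vanish for $s<0$, satisfy
\begin{equation}
F(y,s)+\Phi(y,s)\le Ce^{-\delta|y|}(1+s)^{-3/2}.
\label{Fbound}
\end{equation}
The increments of $S$ between ladder epochs are independent copies of a
variable $\zeta\ge0$, with
$\Prob(\zeta\ge b)=\int R(dy,ds)\,\Prob(X\ge b-y)\le Ce^{-\delta b}$ for
$b\ge0$. Its mean $\ell_\theta$ is positive, and is continuous in $\theta$ by
dominated convergence.

We can now evaluate $\Gamma$. The measure
$\Pi=e^{\theta y+As}(R*P)$ does not depend on $\theta$, and for $y>0$
\begin{equation}
F(y,s)=e^{-\theta y-As}\,\Pi([y,\infty)\times[0,s]).
\label{FPi}
\end{equation}
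On a bounded square, $F$ is thus a smooth factor times a finite-mass mixture
of indicators of rectangles, and (\ref{Hlimit}) applies to it. By
(\ref{Hbound}) and (\ref{Fbound}), the part of $F$ outside $[0,b]^2$ adds only
$O(b^{-1/2}+t^{-1/2})$ to $\sqrt t\,(H*F)(y,t)$. Finally $\dot P$ has mass
$\mu$, has exponential tails, and is carried by $\cG$. It follows that
$\Gamma(y,t)\le C(1+t)^{-1/2}$ for all $y$, and that
\begin{equation}
\sqrt t\,\Gamma(y,t)=\kappa_\theta(y,t)+o(1)
\quad\text{if }y-\rho t=o(\sqrt t),\qquad
\kappa_\theta=\frac{\lambda*F}{\sqrt{2\pi A''}} .
\label{Gamma}
\end{equation}
The function $\kappa_\theta$ is $\cG$-invariant. By (\ref{Fbound}) and
(\ref{FPi}) it is bounded, and continuous in $\theta$ uniformly in $z$. It is
also bounded away from zero \cite{notepos}. Define
\begin{equation}
K_\theta=\kappa_\theta/\ell_\theta,\qquad
h(x)=\ell_a\,L_x(\mathbb R^2)\big|_{\theta=a}.
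\label{Kh}
\end{equation}
Then $h\ge\ell_a$, and $h(x)/x\to1$ by the elementary renewal theorem. So $K$
and $h$ have the properties listed in (i). It remains to compute $J$, which we
do in two ranges of $x$.

Suppose first that $x\le t^{1/4}$, and use (\ref{MQ}) with $\theta=a$. By
(\ref{RL}), the part of $L_x$ with $s>t^{3/4}$ has mass at most
$C(1+x)^2t^{-3/8}=o(h(x))$. Its contribution to (\ref{J}) is at most
\[
C(1+x)^2\sum_{t^{3/4}-1\le j\le t}j^{-3/2}(1+t-j)^{-1/2}
\le C(1+x)^2t^{-7/8}=o\big(h(x)t^{-1/2}\big).
\]
On the rest of $L_x$, Eq.~(\ref{Gamma}) and $\cG$-invariance show that
$\Gamma$ equals $t^{-1/2}[\kappa_a(x,t)+o(1)]$. Hence
$J=[1+o(1)]K_a(x,t)h(x)t^{-1/2}$. In this range $\theta_{x/t}\to a$ and
$t\Psi(x/t)=ax+\alpha t+O(x^2/t)$, so (\ref{MQ}) and (\ref{QJ}) give
(\ref{main}).

Suppose now that $t^{1/4}\le x\le\rho_1t$, and take $\theta=\theta_{x/t}$, so
that $x=\rho t$. The Markov property turns (\ref{J}) into
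\[
J=\Big\langle\sum_k\Lambda_k\,\Phi(x-S_k,t-T_k)\Big\rangle,
\]
where $\Lambda_k$ counts the ladder epochs $j\le k$ with $S_j<x$. Without the
factor $\Lambda_k$ this average is $\Gamma(x,t)$. Let $\Lambda(x)$ count all
ladder epochs with $S_j<x$, and fix a small $\eta>0$. If $S_k\ge(1-\eta)x$,
then $\Lambda((1-\eta)x)\le\Lambda_k\le\Lambda(x)$. By Chernoff's bound for
sums of copies of $\zeta$, both bounds are within $C\eta x$ of
$x/\ell_\theta$, except with probability $O(e^{-c_\eta x})$. If
$S_k<(1-\eta)x$, then $\Phi\le Ce^{-\delta\eta x}$. Only indices with
$T_k\le t$ contribute. Their number bounds $\Lambda_k$ and has fourth moment
$O(t^4)$. The Cauchy--Schwarz inequality therefore gives
\[
\left|J-\frac{x}{\ell_\theta}\Gamma(x,t)\right|
\le C\eta x\,\Gamma(x,t)+O(t^2e^{-c_\eta x}).
\]
The last term is negligible because $x\ge t^{1/4}$. Since $\eta$ is arbitrary,
$J=[1+o(1)]K_\theta(x,t)\,x\,t^{-1/2}$. Together with (\ref{MQ}) and
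(\ref{QJ}), this completes the proof of (i).

When $\cG$ is the whole plane, integration of (\ref{FPi}) gives the amplitude
as
\begin{equation}
K_\theta=\frac{\av{e^{\theta\zeta}-1}}{\theta\av\zeta A\sqrt{2\pi A''}},
\end{equation}
with the limit understood at $\theta=0$. This allows an independent check. For
$\varphi=1$ one has $A=\theta-1+2/(1+\theta)$, so $a=\sqrt2-1$ and
$A''(a)=\sqrt2$. At $\theta=a$ the variable $\zeta$ is exponential with rate
$\sqrt2$. Thus $h(x)=x+1/\sqrt2$ and $\alpha K_a=(\pi\sqrt2)^{-1/2}$, in
agreement with (\ref{unif}).

We now pass from averages to a single cascade. For (ii) and (iii) we may
shrink $\Theta$ so that $\Psi>0$ on $[0,\rho_1]$. For all $y>0$, $s\ge0$ and
$\theta\in\Theta$,
\begin{equation}
M(y,s)\le C(1+y)(1+s)^{-3/2}e^{\theta y+As}.
\label{global}
\end{equation}
For large $s$ and $y\le\rho_1s$ this follows from (i), because
$s\Psi(y/s)\le\theta y+As$. Otherwise $1+s\le C(1+y)$, and it follows from
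$Q\le H*f\le C(1+s)^{-1/2}$.

Extend $M$ by $M(y,s)=0$ for $s<0$, and by $M(y,s)=1$ for $y\le0\le s$. Let
$N_k$ be the conditional mean of $N(x,t)$ given the cascade down to level $k$.
Then $N_0=M$ and $N_k\to N$. The difference $N_{k+1}-N_k$ is the sum, over the
unstable $u$ at level $k$, of the conditionally independent centered variables
\[
\Delta_u=\sum_{i=1}^nM(x-S_{ui},t-T_{ui})-M(x-S_u,t-T_u),
\]
where $ui$ are the pieces of $u$. Take $\theta=\theta_{x/t}$ and put
$\omega_u=(1+T_u)^{5/2}e^{-\theta S_u-AT_u}$. For large $t$,
\begin{equation}
|\Delta_u|\le CM(x,t)\Big(\omega_u+\sum_i\omega_{ui}\Big).
\label{Delta}
\end{equation}
For the terms belonging to unstable vertices, this follows from (\ref{main})
and (\ref{global}), because $1+x-S\le(1+x)(1+T)$ and $1+t\le(1+t-T)(1+T)$ when
$-S\le T\le t$. A stable piece contributes at most $1$, and the right side of
(\ref{global}) without the factor $1+y$ is bounded below whenever
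$\theta y\ge0$. We apply this remark to the parent if $\theta\ge0$, and to the
stable piece itself if $\theta<0$.

For $p$ close to one, (\ref{moments}) gives
\[
\Big\langle\sum_ie^{-p(\theta X_i+AY_i)}\Big\rangle
=1-(p-1)\mu\Psi(x/t)+O\big((p-1)^2\big).
\]
We can thus fix $p\in(1,2]$, $\delta>0$ and $\gamma<1$ such that
$\langle\sum_ie^{-p(\theta X_i+AY_i)+\delta Y_i}\rangle\le\gamma$ on $\Theta$.
Then $\langle\sum_{|u|=k}\omega_u^p\rangle\le C\gamma^k$. Martingale
differences satisfy $\av{|\sum\Delta_u|^p}\le2\sum\av{|\Delta_u|^p}$
\cite{vBE}. Hence, for large $t$ and all $0<x\le\rho_1t$,
\begin{equation}
\av{|N-N_k|^p}\le C\gamma^kM^p .
\label{conc}
\end{equation}

At fixed $k$ the stable fragments contribute at most $n^k$ to $N_k$, which is
negligible compared with $M$. We apply (i) to the remaining terms and use
$(S_u,T_u)\in\cG$. In the limits (ii) and (iii) respectively, $N_k/M$ tends to
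\[
W_{x,k}=\sum_{|u|=k,\ u\ \rm unstable}\frac{h(x-S_u)}{h(x)}\,
e^{-aS_u-\alpha T_u},\qquad
W_k(\rho)=\sum_{|u|=k}e^{-\theta_\rho S_u-A(\theta_\rho)T_u}.
\]
The second sum is the additive martingale of Biggins \cite{biggins}, and the
first is the counterpart of the martingale in \cite{kesten}. By (\ref{conc})
and Fatou's lemma, the increments of both sequences have $p$-th moments at
most $C\gamma^k$. They therefore converge almost surely to limits $W_x$ and
$W(\rho)$, with $p$-th moments at most $C$, uniformly in $x$. By (\ref{conc})
again, $N/M$ tends to these limits in probability. It is bounded in $L^p$, so
the limits have mean one.

H\"older's inequality now gives $\Prob(W_x>0)\ge c$ for all $x>0$. Each level
contains an unstable fragment $u$, and its descendants contribute to $W_x$ a
positive multiple of a fresh copy of $W_{x-S_u}$. The conditional probability
of $W_x>0$ given the first $k$ levels is therefore at least $c$ for every $k$.
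By L\'evy's zero--one law, $W_x>0$ almost surely. The same argument applies to
$W(\rho)$. This proves (iii).

To finish (ii) we need almost sure convergence. Fix $x$ and take
$k=k(t)=\lceil2\ln t/|\ln\gamma|\rceil$, so that $n^k$ is polynomial in $t$.
The stable fragments in $N_k$ are still negligible. An unstable $u$ with
$T_u\le\ln^2t$ has $x-S_u\le x+\ln^2t$. By the uniformity in (i), its term in
$N_k/M$ is $1+o(1)$ times its term in $W_{x,k}$, uniformly in $u$. For the
other $u$ we use (\ref{global}) with $\theta=a$, together with
$e^{-aS_u-\alpha T_u}\le e^{-(\alpha-a)T_u}$. They add at most
$Cn^ke^{-c\ln^2t}=o(1)$ to either sum. Hence $N_{k(t)}/M\to W_x$ almost
surely.

Both $N$ and $M$ are nondecreasing and right-continuous in $t$. Let $t_j$ be
the first $t$ with $M\ge(1+\eta)^j$. By (i), a unit interval contains a
bounded number of the $t_j$. Since $\gamma^{k(t)}\le t^{-2}$,
Eq.~(\ref{conc}) and the Borel--Cantelli lemma give $N/M\to W_x$ along the
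$t_j$. The same holds for the left limits at the $t_j$, which satisfy
(\ref{conc}) by Fatou's lemma. For $t_j\le t<t_{j+1}$,
\[
\frac1{1+\eta}\,\frac NM(t_j)\le\frac NM(t)\le(1+\eta)\,\frac NM(t_{j+1}-).
\]
Letting $\eta\to0$ along a sequence proves (ii).

What do these results say about measured exponents? For the class of
\cite{MZ}, Eq.~(\ref{alpha}) becomes
\begin{equation}
\alpha=\min_{0\le\beta\le1}\left[\beta-1+2\int_0^1v^\beta\varphi(v)\,dv\right]
\le\frac{1+\ln\ln2}{\ln2}=0.9139\ldots
\end{equation}
The bound follows from Jensen's inequality and is attained by equal halves. In
three dimensions the small-size limit of $D$ is thus at most $2.742$
throughout this class, and it is $2.485$ for $\varphi=1$. The argument for
$\alpha\to1$ in \cite{MZ} takes the stability of a fragment to be independent
of its volume, which its authors noted gives an upper bound. It also follows a
single unstable line of descent, whereas the count $N$ weights each line by
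the number of its descendants.

The input energy enters through $\rho=\ln(E_0/V_0)/\ln(V_0/V)$. Under the
conditions of (iii), the slope measured on a window of logarithmic width
$\tau$, with $1\ll\tau\ll t$, satisfies
\begin{equation}
\frac1\tau\ln\frac{N(x,t+\tau)}{N(x,t)}\to\alpha_{\rm eff}(\rho)=A(\theta_\rho)
\qquad\text{in probability.}
\end{equation}
This function increases strictly from $\alpha$. If the energy fractions have a
negative moment, as in \cite{MZ}, it crosses $1$ at $\rho=-A'(0)$, where
$\Psi=1$, and keeps growing. For $\varphi=1$ we may take $\theta_0$ as close
to $-1$ as we like, so every $\rho$ is covered, and
\begin{equation}
\Psi(\rho)=\sqrt{8(1+\rho)}-2-\rho,\qquad
\alpha_{\rm eff}(\rho)=\sqrt{2(1+\rho)}+\sqrt{\frac2{1+\rho}}-2 .
\end{equation}
Here $\Psi$ changes sign at $\rho=2+2\sqrt2$. Beyond this point $M\to0$ by
(i), and before it $N\to\infty$ by (iii). The largest stable fragment
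therefore has volume $V_0(E_0/V_0)^{-(\sqrt2-1)/2+o(1)}$, in probability as
$E_0\to\infty$. The effective exponent runs from $2\sqrt2-2$ for the smallest
fragments up to $2$ for the largest. The range where it exceeds one spans a
number of decades proportional to $\ln(E_0/V_0)$.

This changes the comparison with the experiments discussed in \cite{MZ}. The
value $D\approx2.5$ for projectile impacts need not reflect a shortage of
energy, since uniform splitting gives $2.485$ asymptotically. The numerical
agreement depends on $\varphi$ and may be accidental. The value $D\approx3$
for asteroids is not a limit of the cascade at fixed splitting law, but one
point of a crossover. The value $D\approx1.5$ for thin glass rods exceeds
$d=1$, but this alone no longer excludes the model.

In summary, we have obtained the exponent, the logarithmic correction and the
amplitude of the fragment count for every conservative splitting law with a
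fixed number of pieces. The exponent is always below one and depends on the
breaking mechanism. The universal quantity is the power $-3/2$ of the
logarithm. We have not treated dissipation, or splitting laws that vary with
the energy density.

\begin{thebibliography}{99}
\bibitem{noteAbel} Write (\ref{fourier}) first for $\sum_kr^kP^{*k}$ with
$r<1$, and let $r\to1$. Dominated convergence applies on the right because
$|1-r\chi|^2-r|1-\chi|^2=(1-r)(1-r|\chi|^2)\ge0$. It applies on the left
because $\psi$ decays rapidly and $H$ is bounded on strips.
\bibitem{notepos} Since $F\ge f$, it suffices to bound $(\lambda*f)(z)$, which
is the integral of $f$ against the invariant measure on the coset $z+\cG$. For
some $b$ independent of $z$, this measure gives mass at least one to every
half-open square of side $b$. Choose $\eta>0$ so that $\bar P$ charges the set
of $(X,Y)\in\cG$ with $\eta\le X\le1/\eta$ and $0<Y\le1/\eta$, and put
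$b'=(1+b/\eta)/\eta$. For such $(X,Y)$, the translates of the rectangle
$(0,X]\times[Y,b'+b]$ by $j(X,Y)$, $0\le j\le b/\eta$, cover
$(0,b]\times[b',b'+b]$. The rectangle thus has mass at least
$(1+b/\eta)^{-1}$, and $e^{-\theta y-As}\ge c$ on it. Integration over
$\bar P$ gives $\lambda*f\ge c$.
\end{thebibliography}

\end{document}
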